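\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\pE}{\tilde{\mathbb E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\ip}[1]{\langle #1\rangle}
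\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\epsilon}{\varepsilon}

\title{Outlier-Robust Clustering of Non-Spherical Mixtures\\ via a Single Refutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bakshi and Kothari that a mixture of $k$ Gaussians separated in total variation (TV) distance can be clustered in polynomial time despite adversarial outliers. Suppose the pairwise TV distances are at least $1-\exp(-\poly(k/\eta))$. From an $\epsilon$-corrupted sample of size $n\ge d^{\poly(k/\eta)}$, our algorithm recovers all but an $O(k\epsilon)+\eta$ fraction of every cluster in time $n^{\poly(k/\eta)}$. The same proof gives their extension to mixtures of reasonable distributions.

Our program searches for a labeling of the points together with one separating quadratic for each pair of labels. Its soundness rests on one short sum-of-squares refutation, which concerns one cluster at a time. We then observe that a refutation is enough for rounding: one of its coefficients reweights any pseudo-distribution into an accurate one, and an equally useful reweighting can be found by guessing the labels of logarithmically many points. This removes the condition number of the mixture from the analysis, and with it the recursion used in earlier proofs.
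\end{abstract}

\section{Introduction}

The sum-of-squares (SoS) method gives outlier-robust algorithms for clustering mixtures whose means are far apart compared with the largest variance of any component~\cite{HL18,KSS18}. Components can be distinguishable for other reasons. Two Gaussians with the same mean have almost no overlap if one is much thinner in a single direction, or if their covariances differ slightly in very many directions. Bakshi and Kothari~\cite{BK20} and, independently, Diakonikolas, Hopkins, Kane and Karmalkar~\cite{DHKK20} showed that small overlap, whatever its cause, suffices for robust clustering in polynomial time for every fixed $k$. These results became a first step in the robust learning of arbitrary Gaussian mixtures~\cite{LM21,BDJ22}.

The known proofs are long. In this paper we give a different algorithm, with a complete analysis that takes a few pages.

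\paragraph{Techniques.}
The programs in~\cite{BK20,DHKK20} search for a subset of the data that resembles a Gaussian. Their analysis shows, with a separate SoS proof for each of three kinds of separation, that such a subset cannot draw heavily on two clusters. The degree of these proofs depends on the \emph{spread} of the mixture, the largest ratio between two component variances in a common direction. The spread can be infinite, so the algorithms split the data partially and recurse. We make two changes.
\begin{enumerate}
\item \emph{We search for separators.} We ask for a labeling in which every two classes are separated by a suitably normalized quadratic. Separation of the mixture is then needed only to show that this program is feasible, which is an ordinary calculation. The SoS part of the proof says only that a single cluster cannot be cut by such a quadratic.
\item \emph{We round from a refutation.} Bakshi and Kothari noticed that \emph{refuting} a bad clustering takes degree independent of the spread, and used this to verify candidates. We show that refutations also suffice to \emph{find} the clustering.
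\end{enumerate}
As a result we need no recursion, no polynomial approximation of thresholds in the spread, no variables standing for the uncorrupted sample, no constraints quantified over all directions, and no certificate of hypercontractivity. Outliers are handled by one extra label. Apart from textbook material, we quote only the matrix Hoeffding and Bretagnolle--Huber inequalities.

\subsection{Our Results}

A \emph{sample} consists of $n=km$ independent points $x_1,\dots,x_n\in\R^d$. The index set $[n]$ has an unknown partition into \emph{true clusters} $C_1,\dots,C_k$ of size $m$, and $x_i\sim\cD_r$ for $i\in C_r$. An \emph{$\epsilon$-corruption} $y_1,\dots,y_n$ is produced by an adversary who sees the sample and replaces at most $\epsilon n$ of its points. We take $k,d\ge2$ and $0<\eta<1$. The algorithm is given $k,\epsilon,\eta$. Covariances may be singular.

\begin{theorem}[Outlier-Robust Clustering of Gaussians]\label{thm:gauss}
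Let $\cD_1,\dots,\cD_k$ be Gaussians on $\R^d$ with $\dtv(\cD_a,\cD_b)\ge1-\exp(-\poly(k/\eta))$ for all $a\ne b$. Given an $\epsilon$-corruption of a sample of size $n\ge d^{\poly(k/\eta)}$, an algorithm running in time $n^{\poly(k/\eta)}$ outputs a partition $\hat C_1,\dots,\hat C_k$ such that, with probability at least $0.99$ and after renaming the parts,
\[
\min_{r\le k}\frac{|\hat C_r\cap C_r|}{|C_r|}\ \ge\ 1-12k\epsilon-\eta .
\]
\end{theorem}

This implies the main result of~\cite[Theorem 1.1]{BK20}, where the bound is $1-O(k^{2k})(\epsilon+\eta)$. Their general theorem replaces Gaussians by \emph{reasonable} distributions (Definition~\ref{def:reasonable}) and TV distance by the following notion.

\begin{definition}[$\Delta$-Separation~\cite{BK20}]\label{def:sep}
Components with means $\mu_r$ and covariances $\Sigma_r$ are \emph{$\Delta$-separated} if every pair, taken in some order $(a,b)$, satisfies one of the following.
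\begin{enumerate}
\item (Mean) $\ip{\mu_a-\mu_b,v}^2>\Delta^2\,v^\top(\Sigma_a+\Sigma_b)v$ for some $v$.
\item (Spectral) $v^\top\Sigma_bv>\Delta\,v^\top\Sigma_av$ for some $v$.
\item (Relative Frobenius) $\Sigma_a$ and $\Sigma_b$ have the same range and, as operators on it,
$\norm{\Sigma_a^{-1/2}\Sigma_b\Sigma_a^{-1/2}-I}_F^2>\Delta^2\norm{\Sigma_a^{-1/2}\Sigma_b^{1/2}}_{op}^4$.
\end{enumerate}
\end{definition}

\begin{theorem}[Outlier-Robust Clustering of Reasonable Distributions]\label{thm:general}
The conclusion of Theorem~\ref{thm:gauss} holds, with the same bounds on samples and time, for affine transforms of reasonable distributions that are $\Delta$-separated for some $\Delta\ge\poly(k/\eta)$.
\end{theorem}

\paragraph{Discussion.}
The proof in~\cite{BK20} needs $\Delta\ge\poly(k/\eta)^k$ and loses a factor $k^{O(k)}$ in the error. Both losses come from the recursive partial clustering, and neither arises here. Our $O(k\epsilon)$ term is optimal up to a constant, since all corruptions may fall in one cluster. For Gaussians, quantitative improvements of this kind were already obtained by Ivkov and Kothari~\cite{IK22}. Our main contribution is the proof.

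\subsection{Related Work}

The closest works are~\cite{BK20,DHKK20}. From~\cite{BK20} we take the distributional assumptions, the idea of verifying a candidate by an SoS feasibility test, and the device of bounding a Frobenius norm by averaging over a random vector. Ivkov and Kothari~\cite{IK22} reach clustering through list-decodable covariance estimation. Their algorithm solves a harder problem by interleaving coarse spectral recovery with rounds of pruning. Their clustering corollary then adds the partial clustering and verification routines of~\cite{BK20}. Buhai and Steurer~\cite{BS23} and Anderson et al.~\cite{ABBKS24} use separating polynomials and directions to obtain faster algorithms for special mixtures, such as those with a common covariance or with zero means.

Certifiable anti-concentration is due to Karmalkar, Klivans and Kothari~\cite{KKK19} and Raghavendra and Yau~\cite{RY20}. We use it in a form with Boolean selector variables, close to that of Bakshi et al.~\cite{BKR24}. Our rounding combines three older ideas. Reading a coefficient of a refutation as a denominator is the step behind the Positivstellensatz~\cite{Ste74}. Reweighting a pseudo-distribution by a sum of squares was developed by Barak, Kothari and Steurer~\cite{BKS17}. Trying all labelings of a small random sample is the exhaustive sampling of Arora, Karger and Karpinski~\cite{AKK99}; the fact that the sample need only be logarithmic in the dimension of the moment matrix is in the spirit of Aaronson's theorem on learning quantum states~\cite{Aar07}.

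\section{Overview}

\paragraph{Separators.}
Write $\bar x=(1,x)$, and let $M_a$ be the second moment matrix of $\bar x$ under $\cD_a$. Consider the quadratic $\bar x^\top Q\bar x$ with $Q=M_a^{-1}-M_b^{-1}$. For Gaussians this is the classical quadratic discriminant. Its means under $\cD_a$ and $\cD_b$ differ by a number $J$ that is large under every kind of separation. On the other hand, for independent $x\sim\cD_a$ and $x'\sim\cD_b$, the bilinear form $\bar x^\top Q\bar x'$ has typical size only $\sqrt J$. So we ask for a labeling and matrices $Q_{ab}$ such that, across classes $a$ and $b$, the bilinear form is small while the values of the quadratic form are far apart.

\paragraph{One cluster cannot be cut.}
Suppose labels $a$ and $b$ each take a $\delta$ fraction of one true cluster, which we put in isotropic position. By anti-concentration, a linear form that is small on a $\delta$ fraction of the cluster has small norm. Applying this to each argument of the bilinear form shows that $\norm{Q_{ab}}_F$ is small. But then the quadratic form has small variance on the cluster, so it cannot separate the two parts.

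\paragraph{From refutation to rounding.}
Let $u$ be the product of the two fractions. The argument above \emph{assumes} $u\ge\delta$ and derives a contradiction. The usual rounding needs an SoS \emph{derivation} of $u\le\delta$, and passing from one to the other is where the spread enters~\cite{BK20}. We do not pass between them. Modulo the constraints, the refutation is an identity
\[
-1=S+W\cdot(u-\delta),\qquad\text{that is,}\qquad W\cdot(\delta-u)=1+S,
\]
with $S$ and $W$ sums of squares. So every pseudo-distribution satisfies $u\le\delta$ \emph{after it is reweighted by $W$}.

We cannot compute $W$, because it depends on the unknown cluster. However, the reweighting that agrees best with a given labeling is the top eigenvector of an average of $n$ bounded matrices, one for each point. By matrix concentration, $O_{k,\eta}(\log n)$ random points approximate this average, and we can afford to try all of their labelings. This gives a list of candidates, one of which is accurate. The same reweighting argument shows that any candidate consistent with the constraints is accurate.

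\section{Preliminaries}\label{sec:prelim}

We write $\E_{i\in C}$ for the average over a finite set $C$, and $M^\dagger$ for the pseudo-inverse of $M$.

\begin{fact}[Matrix Hoeffding~{\cite[Theorem 1.3]{Tro12}}]\label{fact:hoeffding}
If $X_1,\dots,X_p$ are independent symmetric $N\times N$ random matrices with $\E X_j=0$ and $X_j^2\preceq I$, then $\Pr[\norm{\frac1p\sum_jX_j}_{op}\ge\delta]\le2Ne^{-p\delta^2/8}$.
\end{fact}

\subsection{Sum-of-squares proofs and pseudo-expectations}

A \emph{system} $\cA$ is a finite set of polynomial equations $e_j=0$. An inequality $g\ge0$ listed in a system stands for the equation $g=s^2$, with a fresh variable $s$. Given one further \emph{hypothesis} $h\ge0$, we write $\cA;\,h\ge0\vdash_\ell f\ge0$ if
\begin{equation}\label{eq:proof}
f=S_0+S_1h+\sum_j\lambda_je_j ,
\end{equation}
where $S_0,S_1$ are sums of squares, the $\lambda_j$ are polynomials, and every term has degree at most $\ell$. We write $\cA\vdash_\ell f\ge0$ if $S_1=0$. Provably nonnegative polynomials are closed under sums and products, and degrees add in a product. In particular, $0\le f\le g$ proves $f^t\le g^t$, and $z^2=z$ proves $0\le z\le1$. Polynomials may be substituted for variables in a proof. Nonnegative quadratics, univariate polynomials and binary forms are sums of squares.

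A \emph{degree-$\ell$ pseudo-expectation satisfying $\cA$} is a linear functional $\pE$ on polynomials of degree at most $\ell$, such that $\pE1=1$ and $\pE f\ge0$ whenever $\cA\vdash_\ell f\ge0$. Evaluation at a real solution of $\cA$ is an example. With $\nu$ variables and equations, finding one is a semidefinite program of size $\nu^{O(\ell)}$; see~\cite{FKP19}. As in the analysis of~\cite{BK20}, we do not track numerical precision. Inputs are real numbers, and semidefinite programs and eigenvector problems are taken to be solved exactly in time polynomial in their size.

\subsection{Reasonable distributions and their separation}

\begin{definition}[Reasonable Distributions]\label{def:reasonable}
A random vector $g\in\R^d$ with mean $0$ and covariance $I$ is \emph{reasonable} if the following hold for a constant $C$.
\begin{enumerate}
\item $\E\ip{v,g}^{2h}\le(Ch)^h\norm v^{2h}$ for all $v$ and all integers $h\ge1$.
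\item $\mathrm{Var}(g^\top Ag)\le C\norm A_F^2$ for all matrices $A$.
\item (Certifiable anti-concentration) For every $\rho\in(0,1)$ there are an even integer $2\le t\le\poly(1/\rho)$ and an even polynomial $P$, of degree at most $t$ and with coefficients bounded by $2^{\poly(1/\rho)}$, with the following property. Put $q(x,v)=\norm v^tP(\ip{x,v}/\norm v)$, and $\xi=\frac12(g_1-g_2+g_3-g_4)$ for independent copies $g_j$ of $g$. Then
\begin{equation}\label{eq:anticonc}
\rho^{-2t}\ip{x,v}^{2t}+q(x,v)^2-\norm v^{2t}\quad(\text{for each }x\in\R^d)
\qquad\text{and}\qquad
C\rho\norm v^{2t}-\E q(\xi,v)^2
\end{equation}
are sums of squares in $v$.
\end{enumerate}
\end{definition}

This asks for no more than~\cite{BK20} does.\footnote{Item 2 is their bounded variance condition. Item 3 is their anti-concentration condition for four-wise convolutions, written homogeneously and with their convention that the degree is $\poly(1/\rho)$. Their $P$ uniformly approximates an indicator on an interval around $0$, which bounds its coefficients by interpolation. For item 1, apply their hypercontractivity condition to the quadratic form $vv^\top$, bound the fourth moment by item 2, and pass from $\xi$ to $g$ by Jensen's inequality.} Section~\ref{sec:gaussian} verifies it for $\cN(0,I)$. From now on $\cD_r$ is the law of $\mu_r+\Sigma_r^{1/2}g$ for a reasonable $g$. The law of $g$ may depend on $r$, but $C$ and $t(\rho)$ are common to all components and known. For $i\in C_r$ write $x_i=\mu_r+\Sigma_r^{1/2}g_i$ and $u_i=(1,g_i)$. Then
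\[
\bar x_i:=(1,x_i)=T_ru_i,\qquad T_r=\begin{pmatrix}1&0\\ \mu_r&\Sigma_r^{1/2}\end{pmatrix},\qquad M_r:=\E\bar x_i\bar x_i^\top=T_rT_r^\top .
\]
We measure separation by one number. If $M_a$ and $M_b$ have different ranges, put $J(a,b)=\infty$. Otherwise put
\[
J(a,b)=\sum_l\frac{(\lambda_l-1)^2}{\lambda_l},\qquad\text{where $\lambda_1,\lambda_2,\dots$ are the nonzero eigenvalues of }M_a^\dagger M_b .
\]

\begin{proposition}[See Appendix~\ref{app:tv}]\label{prop:J}
If $\cD_a,\cD_b$ are $\Delta$-separated, or if they are Gaussians at TV distance at least $1-e^{-\Delta}$, then $J(a,b)\ge\Delta-2$.
\end{proposition}

\section{Clustering Mixtures of Reasonable Distributions}\label{sec:main}

We prove the following statement. Together with Proposition~\ref{prop:J} and Lemma~\ref{lem:gaussian}, it gives Theorems~\ref{thm:gauss} and~\ref{thm:general}, which are vacuous when $\epsilon>1/(12k)$.

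\begin{theorem}\label{thm:main}
Suppose $\epsilon\le1/(12k)$, $n\ge d^{\poly(k/\eta)}$, and $J(a,b)\ge\poly(k/\eta)$ for all $a\neq b$. Then Algorithm~\ref{alg} runs in time $n^{\poly(k/\eta)}$. With probability at least $0.99$ it outputs a labeling that, up to a permutation of the labels, is wrong on at most $(12\epsilon+\eta/k)n$ points.
\end{theorem}

Throughout, we set
\[
\delta=\frac{\eta}{18k^3},\qquad \gamma=\epsilon+k\delta,\qquad \beta=2\epsilon+3k^2\delta\le\frac1{3k}.
\]
The even integer $t$ and the number $K\ge\max\{2t,1/\delta\}$, both at most $\poly(1/\delta)$, come from Lemma~\ref{lem:good} below. The separation we need is $J(a,b)\ge K^{16}$.

\subsection{Algorithm}

Our system $\cA$ has a variable $z_{ia}$ for each point $i\in[n]$ and each label $a\in\{0,1,\dots,k\}$. Label $0$ means ``discarded''. It also has a symmetric $(d+1)\times(d+1)$ matrix variable $Q_{ab}=Q_{ba}$ for each pair of distinct labels $a,b\in[k]$. With $\bar y_i=(1,y_i)$, the constraints are
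\begin{align}
&z_{ia}^2=z_{ia},\qquad \sum_{a=0}^kz_{ia}=1 &&\text{for all $i$ and $0\le a\le k$},\tag{A1}\label{A1}\\
&\sum_iz_{i0}\le\gamma n,\qquad \sum_iz_{ia}\ge m/2 &&\text{for all }a\in[k],\tag{A2}\label{A2}\\
&\frac1{m^2}\sum_{i,j}z_{ia}z_{jb}\,(\bar y_i^\top Q_{ab}\bar y_j)^{2t}\le K^{2t} &&\text{for all }a\ne b\in[k],\tag{A3}\label{A3}\\
&K^8z_{ia}z_{jb}\le(\bar y_i^\top Q_{ab}\bar y_i-\bar y_j^\top Q_{ab}\bar y_j)^2 &&\text{for all $i,j$ and }a\ne b\in[k].\tag{A4}\label{A4}
\end{align}
The system is invariant under permutations of the labels $1,\dots,k$.

A \emph{labeling} is a map $h:[n]\to[k]$. The true labeling is $\chi$, with $\chi(i)=r$ for $i\in C_r$. Let $\dist(h,h')$ be the fraction of points on which $h$ and $h'$ differ, and define the linear polynomial
\[
\err_h=\frac1n\sum_i(1-z_{i,h(i)}).
\]

We use pseudo-expectations of degree $\ell=O(k^3t)$. Let $L=O(k^3t)$ be as in Lemma~\ref{lem:reweight} below, with $\ell\ge2L+2$. Given $\pE$ satisfying $\cA$, let $\cH$ be the space of polynomials of degree at most $L$, with inner product $\ip{f,f'}=\pE[ff']$, modulo those of norm $0$. Define symmetric operators $Z_{ia}$ on $\cH$ by
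\[
\ip{f,Z_{ia}f'}=\pE[z_{ia}ff'] .
\]
By \eqref{A1}, these bilinear forms are positive semidefinite, and they sum over $a$ to the inner product. Hence the operators are well defined, $Z_{ia}\succeq0$, and $\sum_{a=0}^kZ_{ia}=I$.

\begin{algorithm}[Outlier-Robust Clustering]\label{alg}\mbox{}
\begin{description}
\item[Given:] An $\epsilon$-corrupted sample $y_1,\dots,y_n$.
\item[Output:] A labeling $h:[n]\to[k]$.
\item[Operation:]\mbox{}
\begin{enumerate}
\item Find a degree-$\ell$ pseudo-expectation satisfying $\cA$, and form the operators $Z_{ia}$.
\item Draw independent uniform indices $i_1,\dots,i_p\in[n]$, where $p=\lceil8\delta^{-2}\ln(400\dim\cH)\rceil$.
\item For every $(a_1,\dots,a_p)\in[k]^p$:
\begin{enumerate}
\item Let $f$ be a unit top eigenvector of $\frac1p\sum_jZ_{i_ja_j}$.
\item For each $i$, let $h(i)$ be a label $a\in[k]$ that maximizes $\ip{f,Z_{ia}f}$.
\item If some degree-$\ell$ pseudo-expectation satisfies $\cA\cup\{\err_h\le5\beta\}$, output $h$ and stop.
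\end{enumerate}
\end{enumerate}
\end{description}
\end{algorithm}

\paragraph{Analysis of the Algorithm.}
We use three properties of the uncorrupted sample.

\begin{definition}[Good Sample]
The sample is \emph{good} if the following hold for every cluster $C_r$, with all averages taken over $i\in C_r$.
\begin{enumerate}
\item[(G1)] $\E_i(u_i^\top Bu_i-\tr B)^2\le K\norm B_F^2$ for every symmetric matrix $B$.
\item[(G2)] $\E_i\ip{w,u_i}^{2t}\le K^t\norm w^{2t}$ for every $w\in\R^{d+1}$.
\item[(G3)] In variables $(z_i)_{i\in C_r}$ and $w$,
\[
\{z_i^2=z_i\ \forall i\};\ \E_iz_i\ge\delta\ \ \vdash_{O(t)}\ \ \norm w^{2t}\le K^t\E_iz_i\ip{w,u_i}^{2t}.
\]
\end{enumerate}
\end{definition}

\begin{lemma}[Typical samples are good, see Appendix~\ref{app:good}]\label{lem:good}
There are an even $t\le\poly(1/\delta)$ and a number $K$ with $\max\{2t,1/\delta\}\le K\le\poly(1/\delta)$ such that a sample of size $n\ge d^{\poly(1/\delta)}$ is good with probability at least $0.995$.
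\end{lemma}

For the rest of this section the sample is good. The analysis has two parts.

\begin{lemma}[Feasibility]\label{lem:feasible}
If $J(a,b)\ge K^{16}$ for all $a\ne b$, then $\cA$ has a real solution with $\err_\chi\le\gamma$.
\end{lemma}

\begin{lemma}[An Accurate Reweighting Exists]\label{lem:reweight}
There are $L,\ell=O(k^3t)$ such that the following holds. For every degree-$\ell$ pseudo-expectation $\pE$ satisfying $\cA$, there are a permutation $\pi$ of $[k]$ and a sum of squares $V$ of degree at most $2L$ with
\[
\pE[V]>0\qquad\text{and}\qquad\pE[V\cdot\err_{\pi\circ\chi}]\le\beta\,\pE[V].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Running time.} The system has $n^{O(1)}$ variables and equations. So each semidefinite program has size $n^{O(\ell)}$, and $\dim\cH\le n^{O(\ell)}$. The loop has $k^p=n^{O(\ell\delta^{-2}\log k)}$ iterations. The total is $n^{\poly(k/\eta)}$.

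\textbf{Some candidate is accepted.} Step 1 succeeds by Lemma~\ref{lem:feasible}. Apply Lemma~\ref{lem:reweight} to its output, and put $h^*=\pi\circ\chi$ and $Z=\frac1n\sum_iZ_{i,h^*(i)}$. Writing $V=\sum_jf_j^2$, we get
\[
\sum_j\ip{f_j,Zf_j}=\pE[V(1-\err_{h^*})]\ge(1-\beta)\sum_j\ip{f_j,f_j}>0 .
\]
Hence $\lambda_{\max}(Z)\ge1-\beta$. Consider the iteration with $a_j=h^*(i_j)$ for all $j$. Its matrix is an average of $p$ independent random matrices, each between $0$ and $I$ and with mean $Z$. By Fact~\ref{fact:hoeffding}, it is within $\delta$ of $Z$ in operator norm with probability at least $0.995$. In that event its top eigenvector $f$ satisfies
\[
\frac1n\sum_i\big(1-\ip{f,Z_{i,h^*(i)}f}\big)\le\beta+2\delta\le2\beta .
\]
Every term on the left is nonnegative. A term with $h(i)\ne h^*(i)$ is at least $1/2$, since the numbers $\ip{f,Z_{ia}f}$ sum to $1$ over $a$ and $h(i)$ is a maximizer. So $\dist(h,h^*)\le4\beta$. The solution of Lemma~\ref{lem:feasible}, with its labels permuted by $\pi$, therefore has $\err_h\le\gamma+4\beta\le5\beta$. Thus $h$ passes the test in Step 3(c).

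\textbf{Every accepted candidate is accurate.} Suppose $\pE'$ satisfies $\cA\cup\{\err_h\le5\beta\}$, and let $\pi'$ and $V'$ be given by Lemma~\ref{lem:reweight} for $\pE'$. Put $h'=\pi'\circ\chi$. Whenever $h(i)\ne h'(i)$, constraint \eqref{A1} proves $z_{i,h(i)}+z_{i,h'(i)}\le1$. So it proves $\dist(h,h')\le\err_h+\err_{h'}$. Multiplying by $V'$ and applying $\pE'$ gives
\[
\dist(h,h')\,\pE'[V']\le(5\beta+\beta)\,\pE'[V'] .
\]
Hence $\dist(h,h')\le6\beta=12\epsilon+\eta/k$.
\end{proof}

\subsection{Separators from Separation}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
Fix $a\ne b$, and write $Q(x)=\bar x^\top Q\bar x$. We claim there is a symmetric matrix $Q$ with $\norm{T_a^\top QT_b}_F\le1$ such that, after discarding at most $\delta m$ points from each of $C_a$ and $C_b$,
\begin{equation}\label{eq:gap}
|Q(x_i)-Q(x_j)|\ge K^4\qquad\text{for all remaining }i\in C_a,\ j\in C_b .
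\end{equation}

\textbf{Case 1: some $w$ has $w^\top M_bw>K^{12}\,w^\top M_aw$} (or the same with $a,b$ exchanged). Scale $w$ so that $\norm{T_b^\top w}^2=K^6$, and hence $\norm{T_a^\top w}^2<K^{-6}$. Put $Q=ww^\top$. Then $\norm{T_a^\top QT_b}_F\le1$, and $Q(x_i)=\ip{T_r^\top w,u_i}^2$ for $i\in C_r$. By (G2), $Q$ has average at most $K^{-5}\le\delta$ on $C_a$, so it exceeds $1$ on at most $\delta m$ points of $C_a$. Fewer than $\delta m$ points of $C_b$ have $Q<K^5$, since otherwise their indicator and the vector $T_b^\top w$ would violate (G3). This gives \eqref{eq:gap}.

\textbf{Case 2: $K^{-12}M_a\preceq M_b\preceq K^{12}M_a$.} The ranges agree, so $J=J(a,b)$ is finite, and every $\lambda_l$ lies in $[K^{-12},K^{12}]$. Put $Q=(M_a^\dagger-M_b^\dagger)/\sqrt J$. Diagonalizing $M_a$ and $M_b$ simultaneously on their range gives
\[
\norm{T_a^\top QT_b}_F^2=\frac1J\sum_l\Big(1-\frac1{\lambda_l}\Big)^2\lambda_l=1,\qquad
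\tr(QM_b)-\tr(QM_a)=\frac1{\sqrt J}\sum_l\Big(1-\frac1{\lambda_l}\Big)(\lambda_l-1)=\sqrt J,
\]
\[
\norm{T_a^\top QT_a}_F^2=\frac1J\sum_l\Big(1-\frac1{\lambda_l}\Big)^2\le K^{12},\qquad
\norm{T_b^\top QT_b}_F^2=\frac1J\sum_l(\lambda_l-1)^2\le K^{12}.
\]
For $r\in\{a,b\}$, apply (G1) to $B=T_r^\top QT_r$. By Markov's inequality, all but $\delta m$ points of $C_r$ have $|Q(x_i)-\tr(QM_r)|\le\sqrt{K^{13}/\delta}\le K^7$. Since $\sqrt J\ge K^8\ge2K^7+K^4$, we again get \eqref{eq:gap}. This proves the claim.

Now let $Q_{ab}$ be the matrix from the claim. Give label $0$ to every corrupted point and to every point discarded for some pair. There are at most $(\epsilon+k\delta)n=\gamma n\le m/2$ of these. Give every other point its true label. Then $\err_\chi\le\gamma$, and \eqref{A1}, \eqref{A2} and \eqref{A4} hold. For \eqref{A3}, let $B=T_a^\top Q_{ab}T_b$, with rows $B_l$. The left side of \eqref{A3} is at most
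\[
\E_{j\in C_b}\E_{i\in C_a}(u_i^\top Bu_j)^{2t}\le K^t\E_{j\in C_b}\Big(\sum_l\ip{B_l,u_j}^2\Big)^t\le K^t\Big(\sum_lK\norm{B_l}^2\Big)^t\le K^{2t}.
\]
The first step is (G2). The second is the triangle inequality in $L^t$ followed by (G2).
\end{proof}

\subsection{The Refutation}

Let $C_r'=\{i\in C_r:y_i=x_i\}$ be the uncorrupted part of $C_r$, and put
\[
\alpha_{ra}=\frac1m\sum_{i\in C_r'}z_{ia}^2 .
\]
This is a sum of squares, and \eqref{A1} proves $\alpha_{ra}=\frac1m\sum_{i\in C'_r}z_{ia}\le1$.

\begin{lemma}[No Cluster Is Cut]\label{lem:refute}
For all $r\in[k]$ and distinct $a,b\in[k]$, we have
$\ \cA;\ \alpha_{ra}\alpha_{rb}\ge\delta\ \vdash_{O(t)}\ -1\ge0$.
\end{lemma}

\begin{proof}
Set $z_i=z_{ia}$ and $z_i'=z_{ib}$ for $i\in C_r'$, and $z_i=z_i'=0$ for $i\in C_r\setminus C_r'$. Averages over $i$ and $j$ are taken over $C_r$. The hypothesis gives $\E_iz_i=\alpha_{ra}\ge\alpha_{ra}\alpha_{rb}\ge\delta$, and likewise $\E_jz_j'\ge\delta$. So (G3) applies to both $z$ and $z'$.

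Let $B=T_r^\top Q_{ab}T_r$, so that $\bar y_i^\top Q_{ab}\bar y_j=u_i^\top Bu_j$ for $i,j\in C_r'$. With $\sigma$ uniform in $\{\pm1\}^{d+1}$, each of the following steps has a proof of degree $O(t)$:
\begin{align*}
\norm B_F^{2t}=\big(\E_\sigma\norm{B\sigma}^2\big)^t
&\le\E_\sigma\norm{B\sigma}^{2t}&&\text{by Lemma~\ref{lem:toolkit}(1)}\\
&\le K^t\E_jz_j'\E_\sigma\ip{\sigma,Bu_j}^{2t}&&\text{by (G3) for $z'$, with $w=B\sigma$}\\
&\le K^{2t}\E_jz_j'\norm{Bu_j}^{2t}&&\text{by Lemma~\ref{lem:toolkit}(2) and $K\ge2t$}\\
&\le K^{3t}\E_{i,j}z_iz_j'(u_i^\top Bu_j)^{2t}&&\text{by (G3) for $z$, with $w=Bu_j$}\\
&\le K^{5t}&&\text{by \eqref{A3}.}
\end{align*}
On the other hand, summing \eqref{A4} over $i,j\in C_r'$ gives
\[
K^7\le K^8\delta\le K^8\alpha_{ra}\alpha_{rb}\le\E_{i,j}(u_i^\top Bu_i-u_j^\top Bu_j)^2\le2K\norm B_F^2 .
\]
The last step follows from (G1), and has an SoS proof because it is quadratic in $B$. Thus $\norm B_F^2\ge K^6/2\ge2K^5$. Raising this to the power $t$ gives $2^tK^{5t}\le\norm B_F^{2t}\le K^{5t}$, which rescales to $-1\ge0$.
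\end{proof}

\subsection{From the Refutation to a Reweighting}

\begin{proof}[Proof of Lemma~\ref{lem:reweight}]
All the inequalities between polynomials below are proved from $\cA$ alone, in degree $O(k^3t)$.

\textbf{A weight under which no cluster is cut.} By Lemma~\ref{lem:refute} and \eqref{eq:proof}, there are sums of squares $W_{rab}$ and $S_{rab}$ of degree $O(t)$ such that, modulo the equations of $\cA$,
\[
W_{rab}\cdot(\delta-\alpha_{ra}\alpha_{rb})=1+S_{rab}.
\]
In particular $W_{rab}\ge\delta W_{rab}\ge1$. Let $W$ be the product of the $W_{rab}$ over all $r$ and all $a<b$. Then
\begin{equation}\label{eq:W}
W\ge1\qquad\text{and}\qquad W\alpha_{ra}\alpha_{rb}\le\delta W\quad\text{for all $r$ and all }a\ne b\in[k].
\end{equation}

\textbf{Fixing the names of the labels.} Put $R_r=\sum_{a\in[k]}\alpha_{ra}$. At most $\epsilon n$ points are corrupted, and by \eqref{A2} at most $\gamma n$ are discarded. So $R_r\ge1-k(\epsilon+\gamma)\ge1/2$. For the same reason, every map $\pi:[k]\to[k]$ satisfies
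\begin{equation}\label{eq:err}
\err_{\pi\circ\chi}\le\epsilon+\gamma+\frac1k\sum_r\ \sum_{b\in[k]\setminus\{\pi(r)\}}\alpha_{rb}.
\end{equation}
For each such map define the sum of squares $V_\pi=W\prod_r\alpha_{r\pi(r)}$, which has degree at most $2L$ for some $L=O(k^3t)$. Let
\[
U=\sum_\pi V_\pi=W\prod_rR_r\ge2^{-k}.
\]
For each $r$, by \eqref{eq:W} and $1\le2R_r$,
\[
\sum_\pi V_\pi\sum_{b\ne\pi(r)}\alpha_{rb}=\Big(\prod_{r'\ne r}R_{r'}\Big)\sum_{a\ne b}W\alpha_{ra}\alpha_{rb}\le k^2\delta\,W\prod_{r'\ne r}R_{r'}\le2k^2\delta\,U .
\]
Together with \eqref{eq:err}, this gives $\sum_\pi V_\pi\,\err_{\pi\circ\chi}\le(\epsilon+\gamma+2k^2\delta)\,U\le\beta U$.

Apply $\pE$. All the terms $\pE[V_\pi]$ and $\pE[V_\pi\,\err_{\pi\circ\chi}]$ are nonnegative, and $\pE[U]>0$. So some $\pi$ has $\pE[V_\pi]>0$ and $\pE[V_\pi\,\err_{\pi\circ\chi}]\le\beta\,\pE[V_\pi]$. If this $\pi$ missed a label $a$, then \eqref{A1} and \eqref{A2} would prove $\err_{\pi\circ\chi}\ge\frac1n\sum_iz_{ia}\ge\frac1{2k}>\beta$, a contradiction. Hence $\pi$ is a permutation.
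\end{proof}

\section{Gaussians Are Reasonable}\label{sec:gaussian}

The following is known~\cite{KKK19,RY20}. We include a short proof, which uses the classical Christoffel--Darboux kernel at the origin.

\begin{lemma}\label{lem:gaussian}
$\cN(0,I)$ is reasonable, with $C=6$.
\end{lemma}

\begin{proof}
Items 1 and 2 of Definition~\ref{def:reasonable} hold because $\E\ip{v,g}^{2h}=(2h-1)!!\,\norm v^{2h}$ and $\mathrm{Var}(g^\top Ag)\le2\norm A_F^2$. For item 3, let $s=\lfloor\rho^{-2}\rfloor$, $t=2s$, and
\[
H(y)=\sum_{j=0}^s(-1)^j\binom sj\frac{y^{2j}}{(2j+1)!!},\qquad P=2H .
\]
The polynomial $yH(y)$ is a multiple of the Hermite polynomial of degree $2s+1$. So for $y\sim\cN(0,1)$ it is orthogonal to the lower-degree polynomial $(H(y)-1)/y$. Hence
\[
\E H^2=\E H=\sum_{j=0}^s\binom sj\frac{(-1)^j}{2j+1}=\int_0^1(1-x^2)^s\,dx\le\frac{\sqrt\pi}{2\sqrt s}.
\]
Since $\xi\sim\cN(0,I)$, we have the identity $\E q(\xi,v)^2=4(\E H^2)\norm v^{2t}$, and $4\E H^2\le6\rho$. So the second polynomial in \eqref{eq:anticonc} is a sum of squares.

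For $|y|\le\rho$ we have $|H(y)-1|\le(1+y^2/3)^s-1\le e^{1/3}-1<1/2$. Thus $F(y)=(y/\rho)^{2t}+P(y)^2-1$ is nonnegative on $\R$, and is a sum of squares of polynomials of degree at most $t$. As $F$ is even, averaging over $\pm y$ lets us take each of these polynomials to be even or odd. Now substitute $y=\ip{x,v}/\norm v$ and multiply by $\norm v^{2t}$. The square of an even polynomial becomes the square of a polynomial in $v$. The square of an odd polynomial becomes $\norm v^2$ times such a square. So the first polynomial in \eqref{eq:anticonc} is a sum of squares too.
\end{proof}

\section{Sum-of-Squares Toolkit}

\begin{lemma}\label{lem:toolkit}
Let $t$ be even. In each of the following standard inequalities, the right side minus the left side is a sum of squares.
\begin{enumerate}
\item (Jensen) $(\E_if_i)^t\le\E_if_i^t$, for any finite family of polynomials $f_i$.
\item (Khintchine) $\E_\sigma\ip{\sigma,v}^{2t}\le(2t)^t\norm v^{2t}$, where $\sigma$ is a uniformly random sign vector.
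\item $p(v)\le\norm p_1\norm v^{2h}$, for any form $p$ of degree $2h$. Here $\norm p_1$ is the sum of the absolute values of the coefficients of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The binary form $x^t-txy^{t-1}+(t-1)y^t$ is nonnegative by convexity, so it is a sum of squares. Put $x=f_i$ and $y=\E_jf_j$, and average over $i$.

(2) Both sides involve only the square monomials $\prod_lv_l^{2j_l}$ with $\sum_lj_l=t$. The coefficient on the left is $(2t)!/\prod_l(2j_l)!$. This is at most $(2t)^t\,t!/\prod_lj_l!$, the coefficient on the right.

(3) A monomial of degree $2h$ is a product $\phi\psi$ of two monomials of degree $h$, and $\pm\phi\psi\le(\phi^2+\psi^2)/2\le\norm v^{2h}$. Both steps add only squares.
\end{proof}

\appendix

\section{Total Variation and Parameter Distance versus $J$}\label{app:tv}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
We may assume that $M_a$ and $M_b$ have the same range. The range of $M_r$ is spanned by the vectors $\bar x$ with $x\in\mu_r+\mathrm{range}(\Sigma_r)$, so these two affine subspaces coincide. Restricting to them changes none of the quantities involved, so we may take both covariances to be invertible.

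Let $\mu=\mu_b-\mu_a$, and let $\nu_l$ be the eigenvalues of $\Sigma_a^{-1}\Sigma_b$. We have $J=\tr(M_a^{-1}M_b)+\tr(M_b^{-1}M_a)-2(d+1)$ and $\tr(M_a^{-1}M_b)=\norm{T_a^{-1}T_b}_F^2=1+\mu^\top\Sigma_a^{-1}\mu+\sum_l\nu_l$. Therefore
\begin{equation}\label{eq:J}
J=\mu^\top(\Sigma_a^{-1}+\Sigma_b^{-1})\mu+\sum_l\frac{(\nu_l-1)^2}{\nu_l}.
\end{equation}

For Gaussians, \eqref{eq:J} equals $2\,\mathrm{KL}(\cD_a\|\cD_b)+2\,\mathrm{KL}(\cD_b\|\cD_a)$. The Bretagnolle--Huber inequality~\cite[Lemma 2.6]{Tsy09} states that $1-\dtv\ge\frac12e^{-\mathrm{KL}}$ for any two distributions. So $e^{-\Delta}\ge\frac12e^{-J/2}$, and $J\ge\Delta-2$.

Now take the three cases of Definition~\ref{def:sep}. Under mean separation, Cauchy--Schwarz gives $J\ge\mu^\top\Sigma_a^{-1}\mu>\Delta^2$. Under spectral separation, $J\ge\nu_{\max}-2>\Delta-2$. Relative Frobenius separation says that $\sum_l(\nu_l-1)^2>\Delta^2\nu_{\max}^2$, so $J>\Delta^2\nu_{\max}$. Also $J\ge1/\nu_{\max}-2$, and one of these two bounds is at least $\Delta-2$.
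\end{proof}

\section{Typical Samples Are Good}\label{app:good}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $\rho=\delta^4/(2C+2)$, and take $t$ and $q$ from Definition~\ref{def:reasonable}. Fix a cluster $C_r$. For a uniformly random $I=(i_1,\dots,i_4)\in C_r^4$, put $\xi_I=\frac12(g_{i_1}-g_{i_2}+g_{i_3}-g_{i_4})$.

\textbf{Concentration.} There are at most $(d+1)^{2t}$ monomials in $g$ of degree at most $2t$. By H\"older's inequality and item 1, each has second moment at most $O(t)^{2t}$. So by Chebyshev's inequality, with probability at least $1-1/(200k)$, all their empirical means over $C_r$ are within $\zeta=d^{O(t)}t^{O(t)}\sqrt{k/m}$ of their expectations. Consider the four forms
\[
\E_i(u_i^\top Bu_i-\tr B)^2,\qquad \E_i\ip{w,u_i}^{2t},\qquad \E_i\ip{v,g_i}^2,\qquad \E_Iq(\xi_I,v)^2
\]
in the variables $B$, $w$ or $v$. Their coefficients are polynomials of degree at most $4$ in these empirical means. Replacing the empirical means by expectations gives the corresponding population forms, and for $\zeta\le1$ it changes each form by at most $d^{\poly(1/\delta)}\zeta$ in $\norm\cdot_1$. For $m\ge d^{\poly(1/\delta)}$ this is at most $\rho$. By a union bound, this holds for all $k$ clusters with probability at least $0.995$.

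By items 1 and 2, the first two population forms are at most $O(1)\norm B_F^2$ and $O(t)^t\norm w^{2t}$. So Lemma~\ref{lem:toolkit}(3) gives (G1) and (G2) once $K$ is at least a suitable constant times $t$. Together with \eqref{eq:anticonc}, it also gives SoS proofs of
\begin{equation}\label{eq:emp}
\E_i\ip{v,g_i}^2\le2\norm v^2\qquad\text{and}\qquad\E_Iq(\xi_I,v)^2\le(C+1)\rho\norm v^{2t}=\tfrac12\delta^4\norm v^{2t}.
\end{equation}

\textbf{Proof of (G3).} Write $w=(w_0,v)$, $f_i=\ip{w,u_i}=w_0+\ip{v,g_i}$, and $\Phi=\E_iz_if_i^{2t}$. Every step below has a proof of degree $O(t)$ from $z_i^2=z_i$ and $\E_iz_i\ge\delta$.

We first bound $v$. Put $z_I=z_{i_1}z_{i_2}z_{i_3}z_{i_4}$, so that $0\le z_I\le1$ and $\E_Iz_I=(\E_iz_i)^4\ge\delta^4$. Multiply the first polynomial in \eqref{eq:anticonc}, at $x=\xi_I$, by $z_I$ and average over $I$. Using \eqref{eq:emp},
\[
\delta^4\norm v^{2t}\le\rho^{-2t}\E_Iz_I\ip{\xi_I,v}^{2t}+\tfrac12\delta^4\norm v^{2t}.
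\]
Since $\ip{\xi_I,v}=\frac12(f_{i_1}-f_{i_2}+f_{i_3}-f_{i_4})$, Lemma~\ref{lem:toolkit}(1) and $z_I\le z_{i_j}$ give $\E_Iz_I\ip{\xi_I,v}^{2t}\le4^t\Phi$. Thus $\norm v^{2t}\le2\delta^{-4}(2/\rho)^{2t}\Phi$.

Next we bound $w_0=f_i-\ip{v,g_i}$. By \eqref{eq:emp}, $\delta w_0^2\le\E_iz_iw_0^2\le2\E_iz_if_i^2+4\norm v^2$. Hence $\delta\norm w^2\le5(\E_iz_if_i^2+\norm v^2)$. Raising this to the power $t$ and applying Lemma~\ref{lem:toolkit}(1) twice gives
\[
\norm w^{2t}\le(10/\delta)^t\big(\Phi+\norm v^{2t}\big)\le(10/\delta)^t\big(1+2\delta^{-4}(2/\rho)^{2t}\big)\Phi\le K^t\Phi
\]
for a large enough $K=\poly(1/\delta)$.
\end{proof}

\end{document}
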